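\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\large SATURATION LAW FOR A BARRIER IN THE KLEIN ZONE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pair production of a wide supercritical electrostatic barrier for the quantized Dirac field. For edges of arbitrary shape we prove a limit formula, uniform over all times, for the full momentum-resolved statistics of the created electrons. It depends on the edges only through their reflection probabilities. The flux at each energy of the Klein zone decreases geometrically with the number of transits, and the number of pairs saturates. The formula yields the large deviations of the pair number, the electron--positron entanglement entropy and, for the square barrier, a $t^{-1/2}$ approach to saturation. A three dimensional slab of height $V_0$ saturates at the fraction $(V_0+3m)/5V_0$ of the Thomas--Fermi density.
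\end{abstract}

\section*{I. INTRODUCTION.}

The subject of this paper is a one dimensional electrostatic barrier, of height $V_0>2m$ and width $l$, acting on the quantized Dirac field of mass $m$. The energies $m<E<V_0-m$ form the \emph{Klein zone} \cite{Klein}. There the wave function oscillates on both sides of each edge, and either edge alone would create pairs at a constant rate \cite{Nik,HR}. We ask how many pairs the two edges create together, as a function of time, and with what probability distribution.

De Leo and Rotelli \cite{DR} treated the barrier as a succession of steps. They concluded that the antiparticles trapped inside create new pairs at every reflection, so that the outgoing packets grow geometrically. Alkhateeb et al.\ \cite{AGPSM} later showed that the causal multiple reflection series converges for the Dirac equation, and that such growth belongs to the Klein--Gordon equation.

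That is a statement about one wave packet, and it does not count pairs. For the quantized field, Calogeracos and Dombey \cite{CD} counted the supercritical levels of an adiabatically switched square well and estimated the duration of the emission. Wells with a few supercritical levels have been studied numerically in terms of resonance widths \cite{Lv,LB}. Alkhateeb and Matzkin \cite{AM} found numerically that a suddenly switched barrier first radiates like two steps and then saturates. The vanishing of the current at infinite time is discussed in \cite{AAL}. To our knowledge, the law joining the initial growth to the saturation has not been obtained, and neither has the distribution of the pair number for a wide barrier.

We derive both. For two identical edges, the mean number of pairs is
\begin{equation}\label{mean}
N(t)=\frac{l}{\pi}\int_0^{q_0}\dd q\,\Big[1-R^{\,n}(1-\theta T)\Big]+o(l),
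\qquad n+\theta=\frac{v\,t}{l},
\end{equation}
\emph{uniformly for all $t\ge0$} as $l\to\infty$. Here $q$ and $v$ are the momentum and speed inside the barrier, $q_0=\sqrt{V_0(V_0-2m)}$, and $R=1-T$ is the reflection probability of one edge. The integer $n$ and the fraction $0\le\theta<1$ count transits. Equation (\ref{mean}) is a special case of a theorem which covers unequal edges and gives the whole generating functional.

The closest formulas come from another field. Kehrein \cite{Keh} studied lattice fermions escaping from a box through one defect. Saha, Kulkarni and Dhar \cite{SKD} described that model by classical quasiparticles undergoing repeated reflections, and Naik et al.\ \cite{Naik} extended the description to correlation matrix eigenvalues and counting statistics. The quasiparticle picture behind (\ref{mean}) is theirs. In those works it is a hydrodynamic description tested against numerics, and with two defects such a description can fail because of interference \cite{TDC}. Here we prove it from the Dirac equation, with two edges and an infinite sea.

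Section II fixes the scattering data of one edge and Section III states the theorem. Section IV turns the step by step method of \cite{DR,AGPSM} into a norm estimate, and Section V sums it over the Dirac sea. Section VI draws the physical consequences and Section VII concludes. The trace ideal estimates are proved in the Appendix.

\section*{II. THE ISOLATED EDGE.}

We set $\hbar=c=1$ and consider one spin component, so that $H_0=-i\sigma_1\partial_z+m\sigma_3$ on $L^2(\mathbb R,\mathbb C^2)$. At momentum $k$ put $\omega=\sqrt{k^2+m^2}$ and $\vartheta=\arctan(k/m)$. The spinors
\[
u_+(k)=\begin{pmatrix}\cos(\vartheta/2)\\ \sin(\vartheta/2)\end{pmatrix},\qquad
u_-(k)=\begin{pmatrix}-\sin(\vartheta/2)\\ \cos(\vartheta/2)\end{pmatrix}
\]
have energies $\pm\omega$, and $P_\pm$ are the corresponding projections.

The left and right edges carry the labels $\eta=-$ and $\eta=+$, and sit at $y_-=0$ and $y_+=l$. Their profiles $W_\pm$ are real measurable functions, independent of $l$, with
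\[
|W_\pm(x)-V_0\Theta(x)|\le Ce^{-\gamma|x|}
\]
for some $\gamma>0$, where $\Theta$ is the unit step. We define
\[
V_-(z)=W_-(z),\qquad V_+(z)=W_+(l-z),\qquad V=V_-+V_+-V_0,\qquad H=H_0+V .
\]
The square barrier of \cite{DR} and the $\tanh$ barrier of \cite{AM} are included.

For $E$ in the Klein zone, the momenta and speeds outside and inside are
\[
p=\sqrt{E^2-m^2},\quad w=\frac pE,\qquad q=\sqrt{(V_0-E)^2-m^2},\quad v=\frac{q}{V_0-E}.
\]
Note that $\dd q/\dd E=-1/v$, that $0<q<q_0$, and that $v$ is strictly monotone. The outer and inner plane waves
\[
e_\eta(x)=w^{-1/2}u_+(\eta p)\,e^{i\eta px},\qquad
d_\eta(x)=v^{-1/2}u_-(-\eta q)\,e^{-i\eta qx}
\]
both carry the current $\psi^\dagger\sigma_1\psi=\eta$.

Every solution of $(H_0+V_\eta)\Phi=E\Phi$ has the form
\begin{equation}\label{stat}
\Phi=\one_{\rm in}\,\big(b\,d_\eta+b'\,d_{-\eta}\big)+\one_{\rm out}\,\big(a\,e_{-\eta}+c\,e_\eta\big)+r .
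\end{equation}
Here all functions are evaluated at $x=z-y_\eta$, and ``out'' is the half line $\eta x>0$. This is the usual construction of Jost solutions. On each half line they solve a Volterra equation whose kernel is the exponentially small deviation of $W_\eta$ from a constant, multiplied by a bounded transfer matrix. The $E$-derivatives of that matrix grow only polynomially in $x$. Hence, for amplitudes smooth in $E$, the remainder $r$ and all its $E$-derivatives are $O(e^{-\gamma|x|/2})$, uniformly on compact subsets of the Klein zone.

The amplitudes $a,b$ are incoming and $b',c$ are outgoing. Current conservation gives $|b'|^2+|c|^2=|b|^2+|a|^2$. Therefore $(b,a)$ parametrizes the two dimensional solution space, and
\[
\begin{pmatrix}b'\\ c\end{pmatrix}=S_\eta(E)\begin{pmatrix}b\\ a\end{pmatrix}
\]
with $S_\eta$ unitary, smooth in $E$ and independent of $l$. We put $R_\eta=|S_\eta^{11}|^2$ and $T_\eta=|S_\eta^{21}|^2=1-R_\eta$. Always $T_\eta>0$, because a solution with $a=c=0$ vanishes identically. For a square edge, continuity gives
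\begin{equation}\label{square}
R=\Big(\frac{1-\alpha}{1+\alpha}\Big)^2,\qquad \alpha=\frac{p}{E+m}\,\frac{q}{V_0-E+m}.
\end{equation}
The step solution adopted in \cite{DR} has $b'=0$ instead of $b=0$. It thus contains a wave arriving from the inside, and its reflection probability is $1/R$. This is the origin of the growth found there (see also \cite{GAPMS}).

\section*{III. THE QUANTIZED BARRIER.}

As in \cite{AM}, we switch the barrier on at $t=0$ in the free vacuum and count particles at time $t$ with the free projections. Put
\[
U(t)=e^{-iHt},\qquad K=K(t)=P_+U(t)P_- .
\]
We write $\|\cdot\|_r$ for the Schatten norms. Lemma \ref{sea} below shows that $\|K\|_2<\infty$.

We recall the standard consequences \cite{Thaller,Klich,Peschel}. The state at time $t$ is pure and quasi-free, with one-body density $UP_-U^*$, and it contains equal numbers $\hat N$ of electrons and positrons. The electrons alone have the density $KK^*$. If $k_i$ are their momenta and $\lambda(k)$ is bounded and real, then
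\begin{equation}\label{det}
\Big\langle e^{\sum_i\lambda(k_i)}\Big\rangle=\det\big(1+K^*(e^{\lambda}-1)K\big).
\end{equation}
In particular, $\hat N$ is distributed as a sum of independent Bernoulli variables whose parameters are the eigenvalues of $K^*K$, and $N(t)=\langle\hat N\rangle=\|K\|_2^2$. The entanglement entropy between electrons and positrons is $\Tr\mathsf s(K^*K)$, with $\mathsf s(x)=-x\ln x-(1-x)\ln(1-x)$.

All these quantities have the form $\Tr f(K^*\varphi K)$, where $\varphi$ is a function of the momentum. To state their limit, consider an inner wave which starts in the direction $\eta$. Its $j$th collision is with the edge $\eta_j=(-1)^{j-1}\eta$. Define
\begin{equation}\label{symbol}
\rho_{\eta,n}=\prod_{j=1}^nR_{\eta_j},\qquad
F_{\eta,n}=\sum_{j=1}^n\big(\rho_{\eta,j-1}-\rho_{\eta,j}\big)\,\varphi(\eta_jp),
\end{equation}
with $\rho_{\eta,0}=1$ and $F_{\eta,0}=0$.

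\begin{theorem}
Let $\varphi(k)$ be real, measurable and bounded. Let $f$ be real and continuous, with $|f(x)|\le C|x|^\nu$ near $x=0$ for some $\nu>1/2$. Then
\begin{equation}\label{main}
\lim_{l\to\infty}\ \sup_{t\ge0}\ \Big|\frac1l\Tr f\big(K^*\varphi K\big)-\mathcal L(t/l)\Big|=0,
\end{equation}
where
\[
\mathcal L(\tau)=\sum_{\eta=\pm}\int_0^{q_0}\frac{\dd q}{2\pi}\,
\Big[(1-\theta)\,f(F_{\eta,n})+\theta\,f(F_{\eta,n+1})\Big],
\qquad n=\lfloor v\tau\rfloor,\quad \theta=v\tau-n .
\]
For $0<V_0\le2m$ the statement holds with $q_0=0$, i.e.\ with $\mathcal L=0$.
\end{theorem}

The choice $\varphi=e^\lambda-1$, $f(x)=\ln(1+x)$ is allowed, since the spectrum of $K^*\varphi K$ then lies in a fixed compact subset of $(-1,\infty)$. It gives the logarithm of (\ref{det}), with
\[
f(F_{\eta,n})=\ln\Big[\rho_{\eta,n}+\sum_{j=1}^n(\rho_{\eta,j-1}-\rho_{\eta,j})\,e^{\lambda(\eta_jp)}\Big].
\]
Thus, to leading order in $l$, each sea state of the Klein zone inside the barrier is an independent trial. It either survives its collisions or leaves at exactly one of them.

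\section*{IV. THE MULTIPLE STEP ANALYSIS.}

Fix a starting point $\xi l$, with $0<\xi<1$, and a direction $\eta$. Let $x_1l$ be the distance to the first edge met, so that $x_1=1-\xi$ for $\eta=+$ and $x_1=\xi$ for $\eta=-$. Put $x_j=x_1+j-1$ and $y_j=y_{\eta_j}$. At energy $E$, the $j$th collision occurs at time $\tau_j(E)\,l$, where $\tau_j=x_j/v$.

For a function $\Phi(E,x)$ define
\[
\mathcal I_j[\Phi](z,t)=\int\frac{\dd E}{\sqrt{2\pi}}\ \Phi(E,z-y_j)\,e^{-iqx_jl-iEt},
\]
the integral running over the Klein zone. For $h\in L^2(\dd E)$ we introduce incoming, outgoing and inner packets,
\[
I_j[h]=\mathcal I_j[h\,e_{-\eta_j}],\qquad
O_j[h]=\mathcal I_j[h\,e_{\eta_j}],\qquad
M_{j-1}[h]=\mathcal I_j[h\,d_{\eta_j}].
\]
Since $\eta_{j+1}(y_{j+1}-y_j)=l$, we also have $M_j[h]=\mathcal I_j[h\,d_{-\eta_j}]$.

Each packet is defined on the whole line and has norm $\|h\|$. The packets $I_j$ and $O_j$ lie in $\Ran P_+$ and evolve with $H_0$. The packets $M_j$ lie in $\Ran P_-$ and evolve with $H_0+V_0$. We abbreviate
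\[
M[h]=M_0[h](\cdot,0)=\int\frac{\dd E}{\sqrt{2\pi}}\ h(E)\,d_\eta(z-\xi l).
\]

The phases are stationary at the following classical positions:
\[
\begin{array}{l|c|c}
\text{packet}&\text{position at time }t&\text{physical when}\\ \hline\hline
I_j& y_j-\eta_jw\,(t-\tau_jl)& t<\tau_jl\\
O_j& y_j+\eta_jw\,(t-\tau_jl)& t>\tau_jl\\
M_{j-1}& y_j+\eta_jv\,(t-\tau_jl)& \text{just before collision }j\\
M_j& y_j-\eta_jv\,(t-\tau_jl)& \text{just after collision }j\\ \hline
\end{array}
\]
Let $h$ be smooth and supported in a compact interval $\Delta$ of the Klein zone. Suppose $z$ is at a distance $D\ge\varepsilon(l+t)$ from the classical positions of all $E\in\Delta$, with $\varepsilon>0$ fixed. Then the first $E$-derivative of the phase is at least a constant times $D$, and the higher ones are $O(D)$. Repeated integration by parts shows that the packet is smaller at $z$ than any power of $1/D$. We refer to this as \emph{localization}, and write $O(l^{-\infty})$ for an $L^2$ error smaller than any power of $1/l$.

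Call $\Delta$ \emph{admissible} for $(n,\tau)$ if the intervals $\tau_1(\Delta),\dots,\tau_{n+1}(\Delta)$ are disjoint and $\tau$ lies strictly between the last two. For $n=0$ this means $0\le\tau<\min\tau_1(\Delta)$. Any energy with $\tau_n(E)<\tau<\tau_{n+1}(E)$ has an admissible neighbourhood.

\begin{lemma}\label{chain}
Let $\Delta$ be admissible for $(n,\tau)$. Take $b_0,a_1,\dots,a_n\in C_c^\infty(\Delta)$ and define successively $(b_j,c_j)^T=S_{\eta_j}(b_{j-1},a_j)^T$. Then, uniformly for $t\ge0$ with $t/l$ near $\tau$,
\begin{equation}\label{chaineq}
U(t)\Big(M_0[b_0]+\sum_{j=1}^nI_j[a_j]\Big)(0)=\Big(M_n[b_n]+\sum_{j=1}^nO_j[c_j]\Big)(t)+O(l^{-\infty}).
\end{equation}
Moreover, uniformly in $t'\ge t$,
\begin{equation}\label{escape}
U(t'-t)\,O_j[c_j](t)=O_j[c_j](t')+O(l^{-\infty}).
\end{equation}
\end{lemma}

\begin{proof}
We use Duhamel's inequality: the error of an approximate solution $\Psi$ is at most $\int\|(i\partial_t-H)\Psi\|\,\dd t$. If $n=0$, the classical positions of $M_0$ stay inside the barrier at a distance of order $l$ from both edges. Then $(V-V_0)M_0=O(l^{-\infty})$, and the claim follows.

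For $n\ge1$ choose $0=t_0<t_1<\dots<t_n=t$, with $t_j/l$ between $\tau_j(\Delta)$ and $\tau_{j+1}(\Delta)$ and at a fixed distance from both. Let $\Phi_j$ be the solution (\ref{stat}) at the edge $\eta_j$ with incoming amplitudes $(b_{j-1},a_j)$. Then
\[
\Psi_j=\mathcal I_j[\Phi_j]=\one_{\rm in}(M_{j-1}+M_j)+\one_{\rm out}(I_j+O_j)+\mathcal I_j[r]
\]
is an exact solution for $H_0+V_{\eta_j}$.

The last term is $O(e^{-\gamma|z-y_j|/2})$ at all times. At $t_{j-1}$ and $t_j$ it is $O(l^{-\infty})$, because the derivative of its phase, $\tau_jl-t$, is then of order $l$. At $t_{j-1}$ the packets $M_{j-1}$ and $O_j$ are localized on the inner side of the edge, and $M_j$ and $I_j$ on the outer side. At $t_j$ the sides are exchanged. Hence
\begin{align*}
\Psi_j(t_{j-1})&=(M_{j-1}+I_j)(t_{j-1})+O(l^{-\infty}),\\
\Psi_j(t_j)&=(M_j+O_j)(t_j)+O(l^{-\infty}).
\end{align*}

Throughout $[t_{j-1},t_j]$, the classical positions of $M_{j-1}$ and $M_j$ lie on the inner side of the \emph{opposite} edge, at a distance of order $l$ from it. The difference $V-V_{\eta_j}=V_{-\eta_j}-V_0$ is bounded and decays exponentially on that side. So $(V-V_{\eta_j})\Psi_j=O(l^{-\infty})$.

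During the same interval, the packets $I_i$ with $i>j$ and $O_i$ with $i<j$ stay outside $[0,l]$ at a distance of order $l$. Their products with $V$ are also $O(l^{-\infty})$. Duhamel's inequality on each of the $n$ intervals gives (\ref{chaineq}).

Finally, at a time $t'\ge t$ the classical positions of $O_j$ are at least $\varepsilon(l+t')$ away from $[0,l]$. Thus $\|VO_j(t')\|$ is smaller than any power of $1/(l+t')$. Integration over $t'$ gives (\ref{escape}).
\end{proof}

At each energy, the map $(b_0,a_1,\dots,a_n)\mapsto(b_n,c_1,\dots,c_n)$ is a product of unitary matrices. Let $g_j(E)$ be its element from $b_0$ to $c_j$. A transmitted wave never returns, so only one path contributes to $g_j$, and
\[
|g_j|^2=R_{\eta_1}\cdots R_{\eta_{j-1}}T_{\eta_j}=\rho_{\eta,j-1}-\rho_{\eta,j}.
\]
Waves entering through different $a_j$ do interfere. They play no part here because those channels are empty in the vacuum.

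The incident electron of \cite{DR} is the case $b_0=0$, $a_1=h$, $a_j=0$ for $j>1$, which reproduces the convergent series of \cite{AGPSM}. Adding an electron in a state $\psi$ changes the mean number of positrons by $-\|P_-U\psi\|^2\in[-1,0]$. This is the Pauli blocking of \cite{KSG}, and it cannot affect (\ref{mean}).

From now on $A=K^*\varphi K$.

\begin{lemma}\label{local}
Let $l\to\infty$ and $t/l\to\tau\in[0,\infty]$, with $\xi$ and $\eta$ fixed. Let $n(E)$ be the number of $j$ with $\tau_j(E)<\tau$, and put $F=F_{\eta,n(E)}$. Then, for every continuous $f$ and every $h\in L^2(\dd E)$,
\[
\big\|f(A)\,M[h]-M[f(F)\,h]\big\|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
It suffices to treat $f(x)=x$. Iteration then gives all polynomials, and the Weierstrass theorem gives the rest, since $\|A\|$ and $|F|$ are at most $\sup|\varphi|$.

Let $\tau<\infty$, and first take $h\in C_c^\infty(\Delta)$ with $\Delta$ admissible for $(n,\tau)$. Use (\ref{chaineq}) with $b_0=h$ and all $a_j=0$, and apply $P_+$:
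\begin{equation}\label{fwd}
KM[h]=\sum_{j=1}^nO_j[g_jh](t)+o(1).
\end{equation}
Next choose the incoming data so that $c_j=h$ is the only nonzero outgoing amplitude. By unitarity this requires $b_0=\bar g_jh$. Apply $P_-U(t)^*$ to (\ref{chaineq}), which removes the packets $I_i$:
\begin{equation}\label{bwd}
K^*O_j[h](t)=M[\bar g_jh]+o(1),\qquad j\le n .
\end{equation}
All the maps involved are uniformly bounded. By linearity and density, (\ref{fwd}) and (\ref{bwd}) hold for every $h\in L^2$ supported where $n(E)=n$. Since $\varphi\,O_j[h]=O_j[\varphi(\eta_jp)h]$, they give $AM[h]=M[Fh]+o(1)$. There are finitely many values of $n(E)$, so this case is proved.

Let $\tau=\infty$. Then (\ref{bwd}) holds for every $j$ and every $h\in L^2$. Indeed, for smooth $h$ of small support we use (\ref{chaineq}) at a fixed multiple of $l$ after collision $j$, and (\ref{escape}) from then until $t$. Density does the rest.

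Different $O_j$ are asymptotically orthogonal. For opposite directions their momenta are disjoint. For equal directions, the overlap $\int\bar h\,h'\,e^{-iq(j-i)l}\,\dd E$ tends to zero by the Riemann--Lebesgue lemma.

Put $X_n=\sum_{j\le n}O_j[g_jh](t)$. By this orthogonality and by (\ref{bwd}), both $\|X_n\|^2$ and $\langle KM[h],X_n\rangle$ tend to $\int(1-\rho_{\eta,n})|h|^2\dd E$. As $\|K\|\le1$,
\[
\limsup\|KM[h]-X_n\|^2\le\int\rho_{\eta,n}|h|^2\,\dd E .
\]
The right side vanishes as $n\to\infty$, because $T_\pm>0$. Also $K^*\varphi X_n=M[F_{\eta,n}h]+o(1)$, and $F_{\eta,n}\to F_{\eta,\infty}$ pointwise and boundedly. The claim follows.
\end{proof}

\section*{V. THE SUM OVER THE SEA.}

Let $Q$ be the projection on momenta $|k|<q_0$, and set
\[
\psi_x(z)=\int_{|k|<q_0}\frac{\dd k}{\sqrt{2\pi}}\ u_-(k)\,e^{ik(z-x)},
\qquad\text{so that}\qquad
QP_-=\int\frac{\dd x}{2\pi}\,|\psi_x\rangle\langle\psi_x| .
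\]
The next lemma says that the infinitely many sea states outside the barrier, or below the Klein zone, make no extensive contribution at any time. It is proved in the Appendix.

\begin{lemma}\label{sea}
Uniformly in $t$, the following hold.

(a) $N(t)\le Cm^{-1}\int V^2\dd z$ with a numerical constant $C$. For $1<r\le2$ and $l\ge1$, $\|K\|_r^r\le C_r\,l$.

(b) As $l\to\infty$,
\[
\|K(1-Q)\|_2^2+\int_{x\notin[0,l]}\frac{\dd x}{2\pi}\,\|K\psi_x\|^2=o(l).
\]
\end{lemma}

\begin{proof}[Proof of the Theorem]
By dominated convergence, $\mathcal L$ is continuous on $[0,\infty]$. By compactness, it is enough to show that $l^{-1}\Tr f(A)\to\mathcal L(\tau)$ along any sequence with $l\to\infty$ and $t/l\to\tau\in[0,\infty]$.

Suppose first that $f$ vanishes near $0$. Then $|f(x)|\le Cx^2$ on the spectrum of $A$, so $|\langle\psi,f(A)\psi\rangle|\le C'\|K\psi\|^2$ for every $\psi$. Lemma \ref{sea}(b) gives
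\[
\frac1l\Tr f(A)=\int_0^1\frac{\dd\xi}{2\pi}\,\langle\psi_{\xi l},f(A)\,\psi_{\xi l}\rangle+o(1).
\]
The vector $\psi_{\xi l}$ is the sum of the two orthogonal packets $M[v^{-1/2}]$ with $\eta=\pm$, and $\int\dd E/v=q_0$ is finite. By Lemma \ref{local},
\[
\langle\psi_{\xi l},f(A)\,\psi_{\xi l}\rangle\longrightarrow\sum_\eta\int_0^{q_0}\dd q\ f(F_{\eta,n(E)}),
\]
and the convergence is bounded.

As $\xi$ runs over $(0,1)$, so does $x_1$. For finite $\tau$, the number $n(E)$ equals $\lfloor v\tau\rfloor+1$ when $x_1<\theta$ and $\lfloor v\tau\rfloor$ when $x_1>\theta$. For $\tau=\infty$ it is infinite. In both cases the $\xi$-integral yields $\mathcal L(\tau)$.

For general $f$, fix $1<r<\min(2,2\nu)$. Given a small $\delta>0$, write $f=f_1+f_2$, where $f_1$ vanishes near $0$, and $f_2$ is supported in $|x|\le\delta$ with $|f_2|\le|f|$. H\"older's inequality for Schatten norms and Lemma \ref{sea}(a) give
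\[
|\Tr f_2(A)|\le C\delta^{\nu-r/2}\,\Tr|A|^{r/2}\le C'\delta^{\nu-r/2}\,\|K\|_r^r\le C''\delta^{\nu-r/2}\,l .
\]
The contribution of $f_2$ to $\mathcal L$ is $O(\delta^\nu)$. Letting $\delta\to0$ completes the proof.
\end{proof}

\section*{VI. THE SATURATION OF THE BARRIER.}

For $\varphi=1$ we have $F_{\eta,n}=1-\rho_{\eta,n}$. Let $[G(\rho)]_\tau$ denote the expression $\mathcal L(\tau)$ with $G(\rho_{\eta,n})$ in place of $f(F_{\eta,n})$. With $\tau=t/l$, and up to errors $o(l)$ uniform in time, the Theorem gives
\begin{gather}
N=l\,[1-\rho]_\tau,\qquad
\operatorname{Var}\hat N=l\,[\rho(1-\rho)]_\tau,\qquad
S_{\rm ent}=l\,[\mathsf s(\rho)]_\tau,\label{three}\\
\ln\langle e^{\lambda\hat N}\rangle=l\,\Lambda_\tau(\lambda),\qquad
\Lambda_\tau(\lambda)=\big[\ln\big(\rho+(1-\rho)e^\lambda\big)\big]_\tau .\label{cgf}
\end{gather}

\medskip
\noindent\emph{The emission rate.} For identical edges, the first formula in (\ref{three}) is (\ref{mean}). The derivative of the limit curve is
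\begin{equation}\label{rate}
\frac{\dd}{\dd\tau}[1-\rho]_\tau=\frac1\pi\int_m^{V_0-m}\dd E\ \,T\,R^{\lfloor v\tau\rfloor}.
\end{equation}
Until $\tau=(V_0-m)/q_0$, the transit time of the fastest inner wave, this is twice the rate of one step \cite{Nik,HR}. Afterwards each energy loses a factor $R$ per transit. For the square barrier, the factor $R^2$ per round trip is exactly the reciprocal of the growth factor of \cite{DR}.

For all edge shapes, and whenever $t/l\to\infty$,
\[
N=\frac{l}{\pi}\sqrt{V_0(V_0-2m)}+o(l),\qquad \operatorname{Var}\hat N=o(l),\qquad S_{\rm ent}=o(l).
\]
The level count of \cite{CD} therefore also holds after a sudden switch, and it is never exceeded by more than $o(l)$.

\medskip
\noindent\emph{Fluctuations.} Fix $\tau$. Since $\hat N$ is a sum of independent Bernoulli variables, $(\hat N-N)/\sqrt l$ is asymptotically normal with variance $[\rho(1-\rho)]_\tau$ whenever this is positive.

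The function $\Lambda_\tau$ is finite and differentiable on $\mathbb R$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $\hat N/l$ obeys a large deviation principle whose rate function is the Legendre transform of $\Lambda_\tau$. Because $\sum_\eta\ln\rho_{\eta,n}=n\ln(R_+R_-)$, its value at zero is
\[
-[\ln\rho]_\tau=\tau\,\Gamma,\qquad \Gamma=-\int_m^{V_0-m}\frac{\dd E}{2\pi}\,\ln(R_+R_-).
\]
This $\Gamma$ is the sum of the vacuum decay rates of the two separate steps. The exponent for finding almost no pairs thus keeps growing linearly with $\tau$, long after the mean has saturated.

\medskip
\noindent\emph{The approach to saturation.} Consider the square barrier and put $\beta=\sqrt{1-2m/V_0}$. By (\ref{square}), $vT\sim2\beta q^2/m^2$ as $q\to0$. Also $vT\ge\text{const}\cdot q^2$ on $[0,q_0/2]$ and $vT\ge\text{const}\cdot\sqrt{q_0-q}$ on $[q_0/2,q_0]$.

Let $G$ be continuous with $|G(\rho)|\le C\sqrt\rho$. Since $R^n\le e^{1-\tau vT}$, the second interval contributes $O(\tau^{-2})$ to $[G(\rho)]_\tau$. In the first we substitute $q=mx/\sqrt{2\beta\tau}$ and use dominated convergence. As $\tau\to\infty$,
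\[
\sqrt\tau\,[G(\rho)]_\tau\to\frac{m}{\pi\sqrt{2\beta}}\int_0^\infty G(e^{-x^2})\,\dd x .
\]
In particular,
\[
\frac{q_0}{\pi}-[1-\rho]_\tau\sim\frac{m}{\sqrt{8\pi\beta\,\tau}} .
\]
The slowest positrons thus make the saturation algebraic, although each energy relaxes geometrically. The limiting entropy per unit length starts as $(\tau/\pi)\int\mathsf s(R)\,\dd E$ and decays as $\tau^{-1/2}$. It is a Page curve, like those of \cite{Keh,SKD}. In these statements $l\to\infty$ is taken before $\tau\to\infty$.

\medskip
\noindent\emph{The slab.} Assume now that $W_\pm'\in L^2$, so that $\int V'^2$ is bounded independently of $l$. In three dimensions, each transverse momentum gives two copies of our problem, with mass $\mu=\sqrt{m^2+k_\perp^2}$. The number of pairs per unit area is
\[
N_3(t)=\frac1\pi\int_m^\infty N(t;\mu)\,\mu\,\dd\mu .
\]
The Appendix shows that
\begin{equation}\label{heavy}
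N(t;\mu)\le\mu^{-3}\int V'^2\,\dd z\qquad\text{for}\quad\mu\ge2\sup|V| .
\end{equation}
These large masses contribute $O(1)$ to $N_3$. For the others, Lemma \ref{sea}(a) allows dominated convergence. Hence, uniformly in time,
\[
\frac{N_3(t)}{l}=\frac1\pi\int_m^{V_0/2}[1-\rho]_{t/l}\ \mu\,\dd\mu+o(1),
\]
where the bracket is evaluated at mass $\mu$. The saturation density is
\[
\frac1{\pi^2}\int_m^{V_0/2}\sqrt{V_0(V_0-2\mu)}\ \mu\,\dd\mu=\frac{V_0+3m}{5V_0}\cdot\frac{q_0^3}{3\pi^2}.
\]
The last factor is the Thomas--Fermi density \cite{MR}, obtained by emptying every inner level above $E=m$. The slab reaches one half of it at threshold and one fifth for $V_0\gg m$. The remaining levels have $E<\mu$ and are totally reflected, since transverse momentum is conserved.

\section*{VII. CONCLUSIONS.}

The barrier paradox concerned the effect of repeated reflections on pair creation. For the Dirac field and a wide barrier, equation (\ref{main}) determines that effect at all times. Its main consequences are the following.

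\noindent(1) The flux at each Klein energy falls geometrically with the number of transits, and the number of pairs saturates at $lq_0/\pi$ for every edge shape.

\noindent(2) To leading order, the full statistics is that of independent trials, one for each supercritical state. Interference between the two edges does not enter.

\noindent(3) The variance and the entanglement entropy are extensive only on the time scale $t\sim l$. For the square barrier they decay, like the missing charge, as $(l/t)^{1/2}$.

\noindent(4) A slab does not reach the Thomas--Fermi density.

\medskip
The potential is external, so the space charge of the positrons is neglected. We have not given a rate for the error $o(l)$, and the Theorem does not resolve the emission of the last few pairs. The proof uses the unitarity of $U(t)$ throughout, and we make no claim for the Klein--Gordon field.

\section*{APPENDIX.}

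Let $J_\pm$ be the isometries from scalar $L^2(\mathbb R)$ onto $\Ran P_\pm$ which multiply the Fourier transform by $u_\pm(k)$. On the scalar space, $\one_Z$ is the indicator of a set of momenta, $\chi_{V_0}$ is the indicator of the positions in $[0,l]$, and $\chi_0=1-\chi_{V_0}$.

For a real level $E_*$, let $\Pi_<$ and $\Pi_\ge$ be the spectral projections of $H$ on the two sides of $E_*$. They commute with $U(t)$, so
\begin{equation}\label{split}
K=P_+\Pi_<\,UP_-+P_+U\,\Pi_\ge P_- .
\end{equation}
Every estimate below concerns $P_+\Pi_<$ or $\Pi_\ge P_-$, and is therefore independent of time.

Choose $\bar V\in\{0,V_0\}$ and a band $J=J_\pm$. Let $Z$ be a set on which the energies $\bar V\pm\omega(k)$ lie on one side of $E_*$, at a distance $\delta(k)\ge\delta_0>0$. Let $\Pi$ be the projection for the other side. Differentiate $e^{-s|H-E_*|}\,\Pi J\,e^{-s\delta}\one_Z$ with respect to $s$, use $HJ=(V-\bar V)J+J(\bar V\pm\omega)$, and integrate. Up to an overall sign,
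\begin{equation}\label{syl}
\Pi J\,\one_Z=\int_0^\infty e^{-s|H-E_*|}\,\Pi\,(V-\bar V)\,J\,e^{-s\delta}\one_Z\ \dd s .
\end{equation}
This is the standard solution of a Sylvester equation with separated spectra \cite{BR}.

\begin{proof}[Proof of Lemma \ref{sea}(a)]
Take $E_*=\bar V=0$ and $Z=\mathbb R$, so that $\delta=\omega$. By (\ref{split}) and (\ref{syl}),
\[
\|K\|_r\le\sum_\pm\int_0^\infty\|VJ_\pm e^{-s\omega}\|_r\,\dd s .
\]
For $r=2$ the square of the integrand is $\int V^2\dd z\int e^{-2s\omega}\dd k/2\pi$. The $s$-integral converges, and scaling in $m$ gives the first claim.

For $1\le r\le2$ we use the Birman--Solomyak bound \cite[Theorem 4.5]{Simon}:
\[
\|g(z)\,h(-i\partial_z)\|_r\le C_r\,|g|_r\,|h|_r,\qquad
|g|_r^r=\sum_{n\in\mathbb Z}\Big(\int_n^{n+1}|g|^2\Big)^{r/2}.
\]
Here $|V|_r\le Cl^{1/r}$ and $|e^{-s\omega}|_r\le Ce^{-ms/2}(1+s^{-1/r})$. The latter is integrable when $r>1$.
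\end{proof}

\begin{proof}[Proof of Lemma \ref{sea}(b)]
In the setting of (\ref{syl}), we first show that
\begin{equation}\label{small}
\|\Pi J\,\one_Z\,\chi_{\bar V}\|_2=o(\sqrt l).
\end{equation}
The operator $Je^{-s\delta}\one_Z$ is convolution with a spinor function $G_s$, independent of $l$. Since $\delta\ge\delta_0$ and $\delta\ge|k|-C$, we have $\int|G_s|^2\le Ce^{-s\delta_0}(1+1/s)$.

The function $V-V_0\one_{[0,l]}$ is bounded in $L^2$ independently of $l$. Hence
\[
\int|V(y+x)-\bar V|^2\chi_{\bar V}(y)\,\dd y\le C+2V_0^2\min(l,|x|),
\]
and therefore
\[
\frac1l\,\big\|(V-\bar V)Je^{-s\delta}\one_Z\,\chi_{\bar V}\big\|_2^2
\le\int|G_s(x)|^2\ \frac{C+2V_0^2\min(l,|x|)}{l}\ \dd x .
\]
For each $s>0$ the right side tends to zero. Its square root is bounded by $C(\int|G_s|^2)^{1/2}$, which is integrable in $s$. Dominated convergence in (\ref{syl}) proves (\ref{small}).

Now take $E_*=m-\varepsilon$ with $0<\varepsilon<m$. For the upper band, (\ref{small}) applies with $Z=\mathbb R$ and both values of $\bar V$. Thus $\|P_+\Pi_<\|_2=o(\sqrt l)$.

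For the lower band, it applies with $\bar V=0$ and any $Z$, and with $\bar V=V_0$ and $Z_1=\{V_0-\omega\le m-2\varepsilon\}$. By (\ref{split}),
\begin{equation}\label{two}
\|KJ_-\one_Z\,\chi_0\|_2=o(\sqrt l),\qquad \|KJ_-\one_{Z_1}\chi_{V_0}\|_2=o(\sqrt l).
\end{equation}
For $Z=\{|k|<q_0\}$, the square of the first norm is the integral in Lemma \ref{sea}(b).

The complement of this set is $Z_1\cup Z_2$, with $Z_2=\{m-2\varepsilon<V_0-\omega\le m\}$. Since $\|\one_{Z_2}\chi_{V_0}\|_2^2=l\,|Z_2|/2\pi$, equation (\ref{two}) gives
\[
\limsup_{l\to\infty}\ \sup_t\ \frac1l\,\|K(1-Q)\|_2^2\le\frac{|Z_2|}{2\pi}.
\]
This tends to zero with $\varepsilon$. The argument also covers $V_0\le2m$, where $Q=0$.
\end{proof}

\begin{proof}[Proof of (\ref{heavy})]
We work at mass $\mu$, with the unitary Fourier transform. We have
\[
|u_+(k)^\dagger u_-(k')|\le\tfrac12|\vartheta(k)-\vartheta(k')|,\qquad \int\vartheta'^2\,\dd k=\frac{\pi}{2\mu}.
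\]
Consequently,
\[
\|P_+VP_-\|_2^2\le\frac1{8\pi}\int\dd\kappa\,|\hat V(\kappa)|^2\int\dd k\,|\vartheta(k+\kappa)-\vartheta(k)|^2\le\frac1{16\mu}\int V'^2\,\dd z .
\]
Take $E_*=0$ and $X=P_+\Pi_<$. On $\Ran P_+$ the operator $B=P_+HP_+$ is at least $\mu/2$, and $BX-XH=-P_+VP_-\Pi_<$. Therefore
\[
X=-\int_0^\infty e^{-sB}\,P_+VP_-\,\Pi_<\,e^{-s|H|}\,\dd s,\qquad
\|X\|_2\le\frac2\mu\,\|P_+VP_-\|_2 .
\]
The same bound holds for $\Pi_\ge P_-$, with $-P_-HP_-$ in place of $B$. Equation (\ref{split}) now gives (\ref{heavy}).
\end{proof}

\end{document}
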